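# Critical temperature and critical field for thermal entanglement in *N*-qubit Heisenberg chains under an inhomogeneous magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the two sides of a bond in an open spin-1/2 chain of any length are thermally entangled. For $J_z=0$ and an arbitrary field profile we prove that positivity of the partial transpose is equivalent to separability, and we reduce both to one explicit inequality. The criterion holds for all free-fermion spin chains. For the infinite *XX* chain in a staggered field $B\pm b$ it gives $T_c=(4/\pi)\,\mathrm{AGM}\big(|J|,\sqrt{J^2+b^2/4}\big)$, where AGM is the arithmetic-geometric mean. For the Ising chain in a transverse field $\Gamma$ it gives $T_c=(4/\pi)\,\mathrm{AGM}(J,\Gamma)$. For the *XXZ* chain with any $J_z$ and fields $B\pm b$ on the two blocks, we find the critical inhomogeneous field at high temperature, with an additive error that vanishes uniformly in the length.

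## I. Introduction

Heating destroys the entanglement of a spin chain at a finite temperature, and a magnetic field can move this threshold. For two qubits the threshold follows from the concurrence. Zhang and Li [1] studied in this way the *XXZ* pair in the fields $B+b$ and $B-b$. They found that $J_z$ enhances the entanglement, and they reported a critical inhomogeneous field independent of $J_z$. Later work treated pairs of higher spin [2] and pairs in optimized local fields [3]. For longer *XXZ* chains, Rossignoli and Canosa showed that the threshold for negativity across a cut does not depend on a uniform field [4]. Sherman *et al.* obtained this threshold for the *XXZ* and Ising chains numerically and in first-order perturbation theory [5].

Vanishing negativity does not in general prove separability, and the rigorous results for long chains give bounds from one side. Gibbs states are fully separable at high temperature [6], also in fields up to order $T\ln T$ [7]. The optimal constant is known for the worst case among Pauli Hamiltonians of given degree [8], but it does not locate the threshold of a given chain. Entanglement of the *XY* chain can be certified by optimal covariance witnesses [9]. The partial transpose of a free-fermion state is a combination of two Gaussian operators [10], which has led to upper and lower bounds on the negativity [11]. We know of no earlier necessary and sufficient criterion for these chains, and of no exact value of their block threshold at infinite length. This paper provides both, and then finds how $J_z$ shifts the critical field.

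The equilibrium state is $\rho=e^{-\beta H}/Z$, with $\beta=1/T$. We divide the chain into $A=\{1,\dots,L\}$ and $\bar A=\{L+1,\dots,N\}$. An operator is *separable* if it is a sum of tensor products of positive operators on $A$ and $\bar A$. A separable state has a positive partial transpose (PPT), and for two qubits the converse holds [12]. Both properties are unchanged by a *local filter* $\rho\to F\rho F^\dagger$, where $F=F_A\otimes F_{\bar A}$ is invertible. This is the ordinary separability of spins. It differs from separability under the fermionic parity rule, which for Gaussian states requires the blocks to be uncorrelated [13].

## II. The model and the separability criterion

We consider

$$
H=\frac12\sum_{j=1}^{N-1}\left[J(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y)+J_z\sigma_j^z\sigma_{j+1}^z\right]+\frac12\sum_{j=1}^N B_j\sigma_j^z,\qquad J\ne0. \tag{1}
$$

The model of Ref. [1] is $N=2$ with $B_{1,2}=B\pm b$. Its density matrix is entangled exactly when

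$$
e^{\beta J_z}\,|J|\,\frac{\sinh\big(\beta\sqrt{J^2+b^2}\big)}{\sqrt{J^2+b^2}}>1. \tag{2}
$$

The left side grows with $|b|$ and with $J_z$. The true critical field is therefore a lower threshold, and it depends on $J_z$. At large $|b|$ the concurrence is small but positive, so the common zero reported in Ref. [1] is only apparent. Our aim is to extend Eq. (2) to all $N$.

Introduce the Jordan-Wigner operators $m_{2j-1}=\sigma_1^z\cdots\sigma_{j-1}^z\sigma_j^x$ and $m_{2j}=\sigma_1^z\cdots\sigma_{j-1}^z\sigma_j^y$. At $J_z=0$,

$$
H=Q(\mathsf h):=\frac14\sum_{j,l=1}^{2N}\mathsf h_{jl}\,m_jm_l, \tag{3}
$$

where $\mathsf h$ is Hermitian and purely imaginary. In the rest of this section $\mathsf h$ is any such matrix. This includes all open *XY* and Ising chains with site-dependent couplings and transverse fields.

**Angles across the cut.** Let $h$ be any Hermitian matrix whose indices are divided between $A$ and $\bar A$. A subscript $A$ denotes the corresponding diagonal block. Put $G=e^{\beta h}$ and $\eta=1_A\oplus(-1_{\bar A})$. We need an instance of Mostow's decomposition [14],

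$$
G=e^{D/2}e^{X}e^{D/2}, \tag{4}
$$

with $D$ Hermitian and block diagonal, and $X$ Hermitian and block off-diagonal.

To obtain it, let $\Delta$ be the unique positive solution of $\Delta G^{-1}\Delta=\eta G\eta$, namely

$$
\Delta=G^{1/2}\big(G^{-1/2}\eta G\eta\,G^{-1/2}\big)^{1/2}G^{1/2}.
$$

Inverting the equation shows that $\eta\Delta\eta$ also solves it, so $\Delta$ is block diagonal. Set $e^D=\Delta$ and $e^X=\Delta^{-1/2}G\Delta^{-1/2}$. The equation becomes $e^{-X}=\eta e^X\eta$, so $X$ is off-diagonal. If $h$ is purely imaginary, complex conjugation gives $G^*=G^{-1}$. Uniqueness then gives $\Delta^*=\Delta^{-1}$, and $D$ and $X$ are purely imaginary too.

Let $x_k\geq0$ be the singular values of the off-diagonal block of $X$, padded with zeros if necessary. By Eq. (4), $G_A(G^{-1})_A$ is similar to $(e^X)_A(e^{-X})_A$, whose eigenvalues are $\cosh^2x_k$. We may therefore define angles $\theta_k\in[0,\pi/2)$ and their sum by

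$$
\operatorname{spec}\left[(e^{\beta h})_A\,(e^{-\beta h})_A\right]=\left\{\frac1{\cos^2\theta_k}\right\},\qquad \Phi(h,\beta)=\sum_k\theta_k. \tag{5}
$$

Equivalently, $\tan\theta_k=\sinh x_k$, or $\tan(\theta_k/2)=\tanh(x_k/2)$. The sum $\Phi$ is additive over direct sums. It is unchanged by $h\to-h$, by adding a constant to $h$, and by block-diagonal unitaries.

**A normal form of the state.** As in the normal forms of Ref. [15], we remove the local part of $\rho$ by a filter. Write $m(u)=\sum_ju_jm_j$. For antisymmetric $Y$ the anticommutation relations give $[Q(Y),m(u)]=m(Yu)$.

Apply Eq. (4) to $e^{-\beta\mathsf h}$. The positive operators $e^{-\beta H}$ and $e^{Q(D)/2}e^{Q(X)}e^{Q(D)/2}$ act identically by conjugation on every $m_j$, so they are proportional. The factor $e^{Q(D)/2}$ is a local filter, because the string $Z_A=\prod_{j\in A}\sigma_j^z$ cancels in a product of two operators $m_j$ belonging to $\bar A$.

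A real singular value decomposition gives

$$
Q(X)=\frac12\sum_kx_k\,i\,m(u_k)m(u_k'),
$$

with real orthonormal vectors $u_k$ on $A$ and $u_k'$ on $\bar A$. Write $m(u_k')=Z_A\otimes\alpha_k'$ and $\alpha_k=i\,m(u_k)Z_A$. The $\alpha_k$ act on $A$, are Hermitian, square to one and anticommute with each other. The same holds for the $\alpha_k'$ on $\bar A$. Hence the operators $\gamma_k=\alpha_k\otimes\alpha_k'$ commute, and $\rho$ is equivalent under a local filter to

$$
R=\prod_k(1+t_k\gamma_k)=\sum_St_S\gamma_S,\qquad t_k=\tan\frac{\theta_k}{2}. \tag{6}
$$

Here $S$ runs over all sets of indices, and $t_S$ and $\gamma_S$ are the products over $k\in S$.

**The partial transpose.** Transposition reverses the order of the factors $\alpha'_k$. For $|S|=s$, restoring the order gives the sign $(-1)^{s(s-1)/2}=\operatorname{Re}i^s+\operatorname{Im}i^s$, which also underlies Ref. [10].

The operators $\alpha_k\otimes(\alpha_k')^T$ commute and have eigenvalues $\epsilon_k=\pm1$. Every sign pattern occurs, since every nonempty product of distinct $\alpha_k$ is traceless: an even product anticommutes with one of its factors, and an odd product anticommutes with $Z_A$. The partial transpose of $R$ therefore has the eigenvalues

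$$
\mu(\epsilon)=(\operatorname{Re}+\operatorname{Im})\prod_k(1+i\epsilon_kt_k)
=\frac{\sqrt2\,\sin\left(\frac\pi4+\frac12\sum_k\epsilon_k\theta_k\right)}{\prod_k\cos(\theta_k/2)}. \tag{7}
$$

If $\Phi\le\pi/2$, all of them are nonnegative. If $\Phi>\pi/2$, change the signs from all plus to all minus, one at a time. The argument of the sine decreases from a positive to a negative value in steps smaller than $\pi/2$. Its first negative value gives $\mu<0$. Thus $R$ is PPT exactly when $\Phi\le\pi/2$.

**A separable decomposition.** Assume $\Phi\le\pi/2$. Since $\tan(\theta/2)\le2\theta/\pi$ on $[0,\pi/2]$, we have $\sum_kt_k\le1$, and hence

$$
\sum_{|S|=s}t_S\le\frac1{s!}. \tag{8}
$$

Each $\gamma_S$ is a tensor product of two Hermitian operators of square one, so $1+\gamma_S$ is separable. If $P$ is a pair of indices disjoint from $S$, the factors of $\gamma_P$ and $\gamma_S$ commute on each block separately. Then $(1+\gamma_P)(1+\gamma_S)$ is positive and diagonal in a product basis, so it too is separable.

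Let $\mathcal U$ be the family of sets whose size is $1$ or $2$ modulo 4. Let $\mathcal S$ be the family of all other nonempty sets. Removing a pair from a set in $\mathcal S$ leaves a set in $\mathcal U$. Consider the separable operator

$$
R_1=\sum_{S\in\mathcal S}\frac{t_S}{\binom{|S|}{2}}\sum_{\substack{P\subset S\\|P|=2}}(1+\gamma_P)(1+\gamma_{S\setminus P})
=\sum_{S\in\mathcal S}t_S(1+\gamma_S)+\sum_{U\in\mathcal U}c_U\gamma_U .
$$

The coefficients defined by this expansion satisfy $\sum_{\mathcal U}c_U=2\sum_{\mathcal S}t_S$.

Every binomial coefficient here is at least 3. By Eq. (8), the terms with $S\setminus P=U$ contribute at most $t_U/6$ to $c_U$. The terms with $P=U$ contribute at most $t_U(e-1)/3$. Since $1/6+(e-1)/3<1$, we have $c_U\le t_U$. Comparing with Eq. (6),

$$
R=R_1+\sum_{U\in\mathcal U}(t_U-c_U)(1+\gamma_U)+\Big(1+\sum_{S\in\mathcal S}t_S-\sum_{U\in\mathcal U}t_U\Big). \tag{9}
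$$

The last bracket is precisely the eigenvalue $\mu(-1,\dots,-1)$ of Eq. (7), which is nonnegative. All terms in Eq. (9) are therefore separable, and we have proved the following.

**Result 1.** *For every Hamiltonian (3), every $N$, every cut position $L$ and every $T>0$,*

$$
\rho\ \text{is separable}\iff\rho\ \text{is PPT}\iff\Phi(\mathsf h,\beta)\le\frac\pi2. \tag{10}
$$

The test involves only matrices of size at most $2N$. It covers every full-rank fermionic Gaussian state, since each is a Gibbs state of some Hamiltonian (3). In particular, it covers the reduced thermal state of two adjacent intervals.

The first equivalence extends to singular Gaussian states. For each $j$ independently, apply with small probability $\delta$ the unitary $m_j$ if $j\le 2L$, and $m_jZ_AZ_{\bar A}$ otherwise. These unitaries are local, so PPT is preserved. An even monomial of degree $s$ is multiplied by $(1-2\delta)^s$, so the new state obeys Wick's theorem and has full rank. A PPT state thus becomes separable, and letting $\delta\to0$ shows that it was separable already. For bosonic Gaussian states the corresponding equivalence is false [16].

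## III. The thermal entanglement

### *Case 1: $J_z=0$.*

In the basis of creation and annihilation operators, $\mathsf h$ becomes $h\oplus(-h)$. After changing signs of basis vectors, $h$ is the $N\times N$ tridiagonal matrix with diagonal entries $B_j$ and off-diagonal entries $|J|$. For an arbitrary field profile, Result 1 says that

$$
\rho\ \text{is separable}\iff\Phi(h,\beta)\le\frac\pi4. \tag{11}
$$

For $N=2$ there is one angle, and $\tan\theta$ is the left side of Eq. (2) at $J_z=0$.

Now let $N=2L$ and $B_j+B_{N+1-j}=2B$. This includes the staggered field, the step $B\pm b$ and a uniform gradient. We subtract $B$ from $h$. For later use we allow any real symmetric tridiagonal $h$ whose off-diagonal entries $a_n>0$ and diagonal entries $d_n$ satisfy

$$
a_{2L-n}=a_n,\qquad d_{2L+1-n}=-d_n. \tag{12}
$$

Let $\Sigma$ be the real symmetric matrix defined by $\Sigma e_n=(-1)^{L-n}e_{2L+1-n}$ for $n\le L$ and by $\Sigma^2=1$. It commutes with the central bond of $h$ and anticommutes with the remainder. Hence

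$$
\Sigma h\Sigma=-\eta h\eta,\qquad h\Sigma+\Sigma h=2a_L\Pi, \tag{13}
$$

where $\Pi$ projects onto the sites $L$ and $L+1$. With $G=e^{\beta h}$, define $W=G^{1/2}\Sigma G^{1/2}$. Then

$$
\frac{dW}{d\beta}=a_L\,G^{1/2}\Pi G^{1/2}\ge0 .
$$

So $W\geq\Sigma$, and $W$ is also congruent to $\Sigma$. It therefore has $L$ eigenvalues in $[1,\infty)$ and $L$ in $[-1,0)$. By Eqs. (13) and (4), $W^2$ is similar to $G\eta G^{-1}\eta$, and hence to $e^{2X}$. The eigenvalues of $W$ must then be $e^{x_k}$ and $-e^{-x_k}$.

Since $\arctan e^{x_k}-\arctan e^{-x_k}=\theta_k$, we obtain $\Phi=\operatorname{tr}\arctan W$. Differentiating,

$$
\frac{d\Phi}{d\beta}=\operatorname{tr}\left[(1+W^2)^{-1}\frac{dW}{d\beta}\right]=a_L\operatorname{tr}\left[\Pi\,(G^{-1}+\eta G^{-1}\eta)^{-1}\right].
$$

The matrix $G^{-1}+\eta G^{-1}\eta$ is twice the block-diagonal part of $G^{-1}$. By Eq. (13), $\Sigma$ maps $(G^{-1})_{\bar A}$ to $G_A$. Let $\tau_n(t)$ be the leading $n\times n$ minor of $e^{th}$, with $\tau_0=1$. Cramer's rule gives

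$$
\frac{d\Phi}{d\beta}=\frac{a_L}{2}\left[\frac{\tau_{L-1}(\beta)}{\tau_L(\beta)}+\frac{\tau_{L-1}(-\beta)}{\tau_L(-\beta)}\right]. \tag{14}
$$

These minors also solve the Toda lattice [17], as we briefly recall. Factor $e^{th/2}=O(t)E(t)$, with $O$ orthogonal and $E$ upper triangular with positive diagonal. Then $E_{nn}^2=\tau_n/\tau_{n-1}$. The matrix $h(t)=O^ThO=EhE^{-1}$ is symmetric and tridiagonal, with

$$
a_n(t)=a_n\frac{\sqrt{\tau_{n+1}(t)\,\tau_{n-1}(t)}}{\tau_n(t)}>0.
$$

The antisymmetric matrix $O^T\dot O$ agrees with $h(t)/2$ below the diagonal. Thus $\dot h=[h(t),O^T\dot O]$ reads

$$
\dot a_n=\tfrac12a_n(d_{n+1}-d_n),\qquad \dot d_n=a_n^2-a_{n-1}^2,\qquad a_0=a_{2L}=0. \tag{15}
$$

Because $\operatorname{tr}h=0$, Jacobi's identity for complementary minors equates $\tau_{L+1}(t)$ with the minor of $e^{-th}$ on the last $L-1$ sites. By Eq. (13), that minor is $\tau_{L-1}(t)$. Hence $a_L(t)=a_L\tau_{L-1}(t)/\tau_L(t)$, and Eq. (14) integrates to

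$$
\Phi(h,\beta)=\frac12\int_{-\beta}^{\beta}a_L(t)\,dt. \tag{16}
$$

In particular, $\Phi$ increases strictly with $\beta$. For every even $N$ there is thus a single critical temperature $T_c(N)$, and the halves are separable exactly when $T\ge T_c(N)$.

For initial data of period two, Eq. (15) on the infinite lattice can be solved. Put $a=a_L$, $a'=a_{L+1}$ and $d=d_{L+1}=-d_L$. The equations become $\dot a=ad$, $\dot a'=-a'd$ and $\dot d=a'^2-a^2$. Substitution verifies the solution

$$
a-a'=c\sin\varphi,\qquad d=c\cos\varphi,\qquad a+a'=\dot\varphi=\sqrt{4a(0)a'(0)+c^2\sin^2\varphi}. \tag{17}
$$

The finite chain converges to this solution. Indeed, both solutions are bounded uniformly in $N$, since $h(t)$ has the spectrum of $h$. Let $\delta_r(t)$ be their largest difference among the variables with $|n-L|\le r$. Equation (15) gives $\delta_r(t)\le C\,|\int_0^t\delta_{r+1}|$ for $r\le L-3$. Iteration yields $\delta_0(t)=O\big((C|t|)^{L-2}/(L-2)!\big)$. Thus $\Phi$ converges to a strictly increasing function of $\beta$, and $T_c(N)$ converges to the threshold of that function.

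For the staggered field $B_j=B-(-1)^jb$ we have $a(0)=a'(0)=|J|$, $c=\pm b$ and $\varphi(0)=0$. Since $a(-t)=a'(t)$, Eq. (16) gives $\Phi=\varphi(\beta)/2$. The threshold (11) is reached at $\varphi=\pi/2$, so

$$
\frac1{T_c}=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{4J^2+b^2\sin^2\varphi}}.
$$

We evaluate this with Gauss's formula $\int_0^{\pi/2}(p^2\cos^2\varphi+q^2\sin^2\varphi)^{-1/2}d\varphi=\pi/[2\,\mathrm{AGM}(p,q)]$.

**Result 2.** *For the XX chain in a staggered field $B\pm b$, the temperature at which the two halves become separable satisfies*

$$
\lim_{N\to\infty}T_c(N)=\frac4\pi\,\mathrm{AGM}\left(|J|,\sqrt{J^2+b^2/4}\right). \tag{18}
$$

At $b=0$ this is $4|J|/\pi\approx1.273|J|$. The two-qubit value from Eq. (2) is $|J|/\operatorname{arsinh}1\approx1.135|J|$. The right side of Eq. (18) increases strictly and without bound in $|b|$. Below $4|J|/\pi$ the infinite chain is therefore entangled for every $b$. Above it there is exactly one critical value of $|b|$, beyond which entanglement appears.

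### *Case 2: Ising coupling.*

To compare with published numerical work, take

$$
H=-J\sum_{j=1}^{N-1}\sigma_j^x\sigma_{j+1}^x-\Gamma\sum_{j=1}^N\sigma_j^z,\qquad J,\Gamma>0,
$$

with $N$ even and the cut in the middle. Now $\mathsf h$ itself is tridiagonal. A diagonal unitary makes it real, with zero diagonal and off-diagonal entries $2\Gamma,2J,2\Gamma,\dots,2\Gamma$. It has the symmetry (12), and its central entry is $2J$.

Equation (17) applies with $a(0)=2J$, $a'(0)=2\Gamma$, $c=2(J-\Gamma)$ and $\varphi(0)=\pi/2$. Here $a(t)$ is even, so

$$
\Phi(\mathsf h,\beta)=\frac12\int_0^\beta(\dot\varphi+c\sin\varphi)\,dt .
$$

When $\varphi$ reaches $3\pi/2$, the second term has integrated to zero by symmetry about $\varphi=\pi$, and $\Phi=\pi/2$. By Result 1,

$$
\frac1{T_c}=\int_{\pi/2}^{3\pi/2}\frac{d\varphi}{\sqrt{16J\Gamma+4(J-\Gamma)^2\sin^2\varphi}}
=\frac{\pi}{4\,\mathrm{AGM}\big(\sqrt{J\Gamma},\tfrac12(J+\Gamma)\big)} .
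$$

The last mean equals $\mathrm{AGM}(J,\Gamma)$.

**Result 3.** *For the transverse-field Ising chain,*

$$
\lim_{N\to\infty}T_c(N)=\frac4\pi\,\mathrm{AGM}(J,\Gamma). \tag{19}
$$

For $J=1$ and $\Gamma=0.9$ this gives $T_c\approx1.209$. Chakrabarty and Majumdar report that the negativity of a ten-site chain at this field vanishes at $T\approx1.21$ [18]. Equation (19) is also invariant under the duality $J\leftrightarrow\Gamma$.

### *Case 3: Arbitrary $J_z$.*

We return to Eq. (1) and replace each qubit of Ref. [1] by a block of at least two spins. Thus $B_j=B+b$ on $A$ and $B_j=B-b$ on $\bar A$. The uniform part commutes with $H$ and acts as a local filter [4], so we set $B=0$. By flipping all spins we may take $b\ge0$. Define

$$
M=4(|J|+|J_z|),\qquad g=|J|\,\frac{\sinh\beta b}{b}.
$$

The quantity $g$ increases with $b$. All constants below depend only on $J$ and $J_z$.

**Large inhomogeneity.** Measure energies from the all-down state. Then $H=H'+b(n_A-n_{\bar A})$, where $n$ counts up spins. On states with at most two up spins, $H'$ has operator norm at most $M$. Label basis states by their up spins. A $2\times2$ minor of the partial transpose is negative if

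$$
|\langle L|e^{-\beta H}|L+1\rangle|^2>\langle\psi|e^{-\beta H}|\psi\rangle,\qquad |\psi\rangle=|L,L+1\rangle .
$$

With one up spin, the diagonal entries of $H'$ are at most $M/2$ in modulus. After a change of signs in the basis, all terms in the expansion of $e^{-\beta H}$ in the hopping are nonnegative. Keeping only the first-order term shows that the left side is at least $g^2e^{-\beta M}$.

For the right side, let $b\ge M$. Each eigenvalue $\mathcal E$ with two up spins lies within $M$ of $0$ or $\pm2b$. Therefore

$$
e^{-\beta \mathcal E}\le e^{\beta M}\left(1+e^{2\beta b}\mathcal E^4/b^4\right).
$$

In $\psi$ no spin can hop across the cut, so both $\psi$ and $H'\psi$ have $n_A=n_{\bar A}=1$. Hence $H^2\psi=H'^2\psi$ and $\langle\psi|H^4|\psi\rangle\le M^4$. The state is thus entangled whenever

$$
b\ge M\quad\text{and}\quad g^2e^{-2\beta M}>1+M^4e^{2\beta b}/b^4. \tag{20}
$$

At any fixed $T>0$ this holds for all sufficiently large $b$.

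From now on let $T$ be large. If $g\ge2$, then $\beta b\ge1$ and $e^{\beta b}\le3\sinh\beta b$. The last term of Eq. (20) is then at most $9g^2M^4\beta^2/J^2$. So the state is entangled throughout $g\ge2$.

**Small inhomogeneity.** Let $\|\cdot\|$ be the sum of the moduli of the Pauli coefficients. This norm is submultiplicative, dominates the operator norm and is invariant under partial transposition. For Hermitian $\Lambda$, the operator $\|\Lambda\|+\Lambda$ is separable, since $1\pm\sigma$ is separable for every Pauli string $\sigma$. This device is taken from Refs. [6, 8].

Let $H_0$ be $H$ without the cut bond, and let $K$ be $H_0$ at $b=0$. Put

$$
v=\sigma_L^+\sigma_{L+1}^-,\qquad V_z=\tfrac12J_z\sigma_L^z\sigma_{L+1}^z,\qquad \hat\Lambda(t)=e^{tK}\Lambda e^{-tK}.
$$

Commuting a Pauli string of weight $s$ with $K$ gives strings of weight at most $s+1$ and total norm at most $sM$. For a two-site operator, the $n$-fold commutator therefore has norm at most $(n+1)!\,M^n\|\Lambda\|$. It follows that $\hat v(t)$, $\hat V_z(t)$ and their first two derivatives are bounded for $|t|\le1/(2M)$, uniformly in $N$.

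The locally filtered state $\tilde\rho=e^{\beta H_0/2}e^{-\beta H}e^{\beta H_0/2}$ is the time-ordered exponential

$$
\tilde\rho=\mathcal T\exp\Big[-\int_{-\beta/2}^{\beta/2}V(t)\,dt\Big],\qquad
V(t)=Je^{2bt}\hat v(t)+Je^{-2bt}\hat v(-t)^\dagger+\hat V_z(t). \tag{21}
$$

Since $\|v\|=1$, we have $\int\|V\|\,dt\le2g+O(\beta)$ for $g\le2$. If $g\le1/4$, then $\|\tilde\rho-1\|\le e^{1/2+O(\beta)}-1<1$, and the state is separable.

**The critical range.** It remains to treat $1/4\le g\le2$. Here $\beta b\sim\ln T$, $e^{\beta b}/b=O(1)$ and $\beta^2=O(1/b)$.

Let $w=\hat v(\beta/2)$. Replace $V(t)$ by $V_z+Je^{2bt}w$ for $t>0$, and by $V_z+Je^{-2bt}w^\dagger$ for $t<0$. The integrated norm of the change is $O(1/b)$, because

$$
\int_{-\beta/2}^0e^{2bt}dt\le\frac1{2b},\qquad
\int_0^{\beta/2}e^{2bt}\Big(\frac\beta2-t\Big)dt\le\frac{e^{\beta b}}{4b^2},\qquad
\int\|\hat V_z-V_z\|\,dt=O(\beta^2).
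$$

By Duhamel's formula, $\tilde\rho$ changes by $O(1/b)$.

Since $w^2=0$, the term $Je^{2bt}w$ alone generates $1-\kappa(t)w$, where $\kappa(t)=J(e^{2bt}-1)/(2b)$. In the corresponding interaction picture $V_z$ changes by $O(|\kappa(t)|)$, whose integral over $[0,\beta/2]$ is $O(1/b)$. The interval $t<0$ contributes the adjoint factor. Hence

$$
\tilde\rho=(1-\kappa w)\,e^{-\beta V_z}(1-\kappa w^\dagger)+O(1/b),\qquad \kappa=\frac{Je^{\beta b}}{2b}. \tag{22}
$$

Next, $w=v+\frac\beta2[K,v]+O(\beta^2)$, and

$$
[K,v]=J_z(\sigma_{L-1}^z-\sigma_{L+2}^z)\,v+J[Y,v],\qquad
Y=\sigma_{L-1}^+\sigma_L^-+\sigma_{L+1}^+\sigma_{L+2}^--\mathrm{H.c.}
$$

The local unitary $u=e^{-\beta JY/2}$ removes the second term:

$$
uwu^\dagger=e^{\beta J_z(\sigma_{L-1}^z-\sigma_{L+2}^z)/2}\,v+O(\beta^2).
$$

It changes $e^{-\beta V_z}$ only by $O(\beta^2)$. Consequently $e^{-\beta J_z/2}u\tilde\rho u^\dagger=\omega+\Lambda$, with $\Lambda$ Hermitian and $\|\Lambda\|\le\varepsilon:=C_1/b$.

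The operator $\omega$ acts on four sites and is diagonal in $\sigma_{L-1}^z$ and $\sigma_{L+2}^z$. For fixed values of these, it is the following matrix on the spins $L$ and $L+1$:

$$
\begin{pmatrix}p&0&0&0\\0&1+k^2&-k&0\\0&-k&1&0\\0&0&0&p\end{pmatrix},\qquad p=e^{-\beta J_z},\quad k\in\{\kappa,\ \kappa e^{\pm\beta J_z}\}. \tag{23}
$$

Its partial transpose has the eigenvalues $1$, $1+k^2$ and $p\pm k$. The largest value of $|k|/p$ is

$$
\lambda=\frac{|J|}{2b}\,e^{\beta(b+J_z+|J_z|)}.
$$

If $p(\lambda-1)>\varepsilon$, the partial transpose of $\omega+\Lambda$ has a negative eigenvalue.

If $p(1-\lambda)\ge\varepsilon$, each matrix (23) remains PPT after subtracting $\varepsilon$. It also remains positive for large $T$, because its middle block has determinant one and bounded trace. By the two-qubit criterion [12], $\omega-\varepsilon$ is separable. Since $\varepsilon+\Lambda$ is separable, so is their sum.

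Finally, let $b_0(T)$ be the larger root of $b_0=T\ln(2b_0/|J|)$. At $b=b_0-J_z-|J_z|$ we have $g\to1$ and $\lambda=1+O(1/b)$. Throughout the critical range, $d\ln\lambda/db=\beta-1/b\ge\beta/2$, while $1/b=O(\beta/\ln T)$. Moving $b$ by a sufficiently large constant times $1/\ln T$ therefore puts the state in one of the two situations above. Together with the ranges $g\le1/4$ and $g\ge2$, this proves the following.

**Result 4.** *For the XXZ chain with fields $B\pm b$ on two blocks of at least two spins, define*

$$
b_c(T)=b_0(T)-J_z-|J_z|. \tag{24}
$$

*There are constants $T_0$ and $C$, depending only on $J$ and $J_z$, such that for $T\ge T_0$ and all $N$, $L$ and $B$ the blocks are separable when $|b|\le b_c-C/\ln T$ and entangled when $|b|\ge b_c+C/\ln T$. At every $T>0$ they are entangled for all sufficiently large $|b|$.*

The scale $T\ln T$ appears in Refs. [3, 7]. Equation (24) fixes the threshold down to its constant term. For two qubits, Eq. (2) gives $b_0-J_z+o(1)$, so the neighbors of the cut contribute the additional shift $-|J_z|$. An antiferromagnetic $J_z$ lowers the critical field twice as much in a chain as in a pair. For ferromagnetic $J_z$ the two shifts cancel, and the critical field becomes independent of $J_z$ as $T\to\infty$.

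## IV. The conclusions

We have extended the two-qubit threshold for thermal entanglement to open chains of any length. For free-fermion chains, including the *XX* chain in an arbitrary inhomogeneous field, separability across a bond is equivalent to PPT and is decided by the angle sum (10). For fields antisymmetric about their mean, the critical temperature is unique and follows from the Toda flow. It has the closed forms (18) and (19) for the infinite staggered *XX* chain and the infinite Ising chain.

For $J_z\neq0$ and a step field, we have shown that there is no upper critical inhomogeneity, and we have located the lower one at high temperature. An exact criterion for the interacting chain at all temperatures remains open. Our results concern the presence of entanglement across one cut, and do not determine its amount or the threshold for full separability.
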